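\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Adjoint systems on manifolds mapping to surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
Let $X$ be a smooth projective $n$-fold which is finite over a product of
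polarized curves and surfaces, and let $L$ be the induced polarization. We
prove that $K_X+mL$ is very ample for all $m>(n+1)^{n+1}/n$, and we extend
this to Fano and Calabi--Yau fibrations over such a product.
\end{abstract}
\maketitle

\section{\bf Introduction}
Adjoint linear systems are a basic source of projective embeddings of a
polarized manifold. Let $X$ be a smooth projective variety of dimension $n$
and $L$ an ample divisor on $X$. Fujita \cite{Fu} conjectured that $K_X+mL$
is base point free for $m\ge n+1$ and very ample for $m\ge n+2$. On surfaces
both statements follow from Reider's theorem \cite{Re}.

Freeness was proved by Ein--Lazarsfeld \cite{EL1} in 1993 ($n=3$) and by
Kawamata \cite{Ka} in 1997 ($n=4$). In arbitrary dimension, Angehrn--Siu
\cite{AS} gave quadratic bounds for freeness and for the separation of
distinct points. Recently Han \cite{Han} made both bounds linear, and a proof
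of the freeness conjecture appeared in the preprint \cite{OAI}.

Much less is known about tangent vectors. Demailly \cite{De2} and Siu
\cite{Siu} showed that $2K_X+mL$ is very ample once $m$ exceeds a constant
depending only on $n$. For $K_X+mL$ it is open, already when $n=3$, whether
any such constant exists. One has uniform bounds if a bounded multiple of $L$
is free, if $\tau L-K_X$ is nef for a bounded $\tau$ or, more generally, if
the Seshadri constants of $L$ are bounded from below (see \cite{De1}). There
are also results on special varieties, such as that of Dao \cite{Dao} on
projective bundles over curves.

In this paper we give a uniform bound for manifolds lying over surfaces. The
conditions just mentioned are imposed only along the fibers, and nothing is
assumed about the surfaces.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\ge 2$ and $L$ an ample
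divisor on $X$. For $1\le i\le r$, let $f_i:X\longrightarrow Y_i$ be a
morphism to a normal projective curve or surface, and let $A_i$ be an ample
Cartier divisor on $Y_i$ such that $L-f_i^*A_i$ is nef. Set
$f:=(f_1,\dots,f_r)$, fix an integer $s\ge 1$ and put
$$T_0:=\frac{(n+s)^{n+1}}{n+s-1}.$$
Then $K_X+mL$ generates $s$-jets at every point of $X$ in each of the
following cases:
\begin{itemize}
\item[(i)] $f$ is finite onto its image and $m>T_0$;
\item[(ii)] $\tau L$ is base point free on every reduced fiber of $f$ for some
integer $\tau\ge 1$, and $m>T_0+(n+s)\tau$;
\item[(iii)] $\tau L-K_X$ is nef on every fiber of $f$ for some rational
number $\tau\ge 0$, and $m>T_0+(n+s)(\tau+2n)$.
\end{itemize}
In all three cases $K_X+mL$ is very ample.
\end{thm}

The bounds are independent of $r$, of the pairs $(Y_i,A_i)$, and of the
degree, the ramification and the singular fibers of $f$. Case (iii) with
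$\tau=0$ applies to Mori fiber spaces and to Calabi--Yau fibrations:

\begin{cor}\label{cor}
Let $f:X\longrightarrow Y$ be a morphism from a smooth projective $n$-fold
onto a normal projective surface, with $-K_X$ nef on every fiber. Let $L$ and
$A$ be arbitrary ample Cartier divisors on $X$ and $Y$ respectively. Then
$K_X+m(L+f^*A)$ is very ample for all $m>(n+1)^{n+1}/n+2n(n+1)$.
\end{cor}

These results fall short of Fujita's conjecture in two ways. They do not cover
every polarized manifold, and the constant is far from $n+2$. For instance,
(i) gives $m\ge 86$ when $n=3$.

The obstacle to Theorem \ref{main} comes from curves on $Y_i$ of small degree
with a point of very high multiplicity. A divisor on $Y_i$ which is singular
enough at that point must contain such a curve. Its pull back may then have
arbitrarily large coefficients, since we have no control over $f_i$ along the
curve. We therefore construct our divisors on $X$ itself, by a count which
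uses only very general points of curves on $Y_i$.

\begin{exmp}\label{miranda}
The Seshadri constants in Theorem \ref{main} have no positive lower bound.
Given $\delta>0$, Miranda (see \cite[Example 5.2.1]{La}) constructed a smooth
surface $Y_1$, an ample divisor $A_1$ and a curve $C$ through a point $p$ with
$A_1\cdot C<\delta\mult_pC$. Let $Y'$ be a product of smooth polarized curves
and surfaces. Take any smooth finite cover $f:X\longrightarrow Y_1\times Y'$
of degree $e$ which is \'etale over the general point of $\{p\}\times Y'$, and
let $L$ be the pull back of the product polarization. The curves
$f^{-1}(C\times\{y'\})$ show that the Seshadri constant of $L$ is less than
$e\delta$ at the general point of a subvariety of codimension $2$. So for
fixed $e$ and $\delta\to 0$ the criteria recalled above give no uniform bound.
\end{exmp}

\begin{setup}{\bf Reduction to one point.}\label{reduction}
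By \cite{AS}, $|K_X+mL|$ separates any two distinct points for
$m\ge (n+1)(n+2)/2$. This number is smaller than $T_0$. So the last assertion
of Theorem \ref{main} follows from the statement on jets. From now on we fix a
point $x\in X$, and we have to show that
$$H^0(X,K_X+mL)\longrightarrow \OO_X(K_X+mL)\otimes\OO_X/\mm_x^{s+1}
\eqno(1)$$
is surjective.
\end{setup}

\section{\bf Notation, known results and set up}
All varieties are defined over $\CC$, and a {\it curve} is irreducible and
reduced. Throughout, $X$ is a smooth projective variety of dimension $n\ge 2$
and $L$ is an ample divisor on $X$. The letter $m$ denotes an integer.

\begin{setup}\label{mult}
Let $D$ be an effective $\bQ$-divisor on $X$. For a curve $\Gamma$ we denote
by $\mult_\Gamma D$ the multiplicity of $D$ at a general point of $\Gamma$.
One has $\mult_yD\ge\mult_\Gamma D$ for every $y\in\Gamma$. We denote by
$\JJ(D)$ the multiplier ideal of $D$ and by $W(D)$ its zero set. We use the
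following facts (see \cite[9.5.13, 9.3.2 and 9.2.26]{La}).

(a) If $\mult_yD<1$, then $y\notin W(D)$.

(b) If $\mult_xD\ge n+s$, then $\JJ(D)\subseteq\mm_x^{s+1}$.

(c) Let $B$ be a general member of a linear system, $B'$ any member and
$k\ge 2$ an integer. Then $\JJ(\frac1kB')\subseteq\JJ(\frac1kB)$. Indeed, the
right hand side is the multiplier ideal of the base ideal with coefficient
$\frac1k$.
\end{setup}

\begin{setup}\label{KV}
We use Kawamata--Viehweg vanishing in the following form
(see \cite[\S 1-2]{KMM}). Let $V$ be a smooth projective variety and $M$ a
divisor with $M\equiv K_V+B+Q$. Assume that $Q$ is an ample $\bQ$-divisor, and
that $B$ has simple normal crossing support and coefficients in $[0,1)$. Then
$H^p(V,M)=0$ and $R^ph_*\OO_V(M)=0$ for all $p>0$ and for every morphism $h$
from $V$ to a projective variety.
\end{setup}

\begin{setup}\label{good}
Let $c\ge 1$ be a rational number. We say that a curve $\Gamma\subset X$ is
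{\it $c$-good} if, for uncountably many points $y\in\Gamma$, there is an
effective $\bQ$-divisor $G\sim_\bQ cL$ such that
$$\mult_yG\ge 1\quad\text{and}\quad\Gamma\not\subseteq\Supp G.$$
Note that this asks nothing at the given point $x$. For a fixed $s\ge 1$ we
set
$$\sigma:=n+s,\qquad N:=\sigma^n,\qquad t:=\frac{cN}{\sigma-1},\qquad
T:=\sigma t=t+cN.$$
Thus $T=cT_0$ and $T>\sigma$.
\end{setup}

The next lemma is the theorem of Ein and Lazarsfeld \cite{EL2} when $Y$ is a
smooth surface. Their argument covers normal surfaces as well, and we recall
why.

\begin{lem}\label{EL}
Let $Y$ be a normal projective curve or surface and $A$ an ample Cartier
divisor on $Y$. Outside a countable subset of $Y$, every point $y$ is smooth
and satisfies $A\cdot C\ge\mult_yC$ for all curves $C\subseteq Y$.
\end{lem}
\begin{proof}
We may assume that $Y$ is a surface. Take a resolution
$\nu:\widetilde Y\longrightarrow Y$ which is an isomorphism over the smooth
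locus. Consider the pairs $(C,y)$, with $y$ a smooth point of $Y$, for which
$e:=\mult_yC>A\cdot C$. Since $A\cdot C\ge 1$, we have $e\ge 2$. Hence each
curve occurs in only finitely many pairs.

These pairs form countably many algebraic families. If there are uncountably
many pairs, we thus find on $\widetilde Y$ a non-trivial one-parameter family
of curves $\widetilde C$, each having a point of multiplicity $\ge e$, with
$1\le\nu^*A\cdot\widetilde C\le e-1$. By \cite{EL2}, the members of such a
family satisfy $\widetilde C^2\ge e(e-1)$. Since $(\nu^*A)^2\ge 1$, the Hodge
index theorem gives
$$(e-1)^2\ge(\nu^*A\cdot\widetilde C)^2\ge(\nu^*A)^2\,\widetilde C^2
\ge e(e-1),$$
which is impossible.
\end{proof}

\begin{lem}\label{horizontal}
In the situation of Theorem \ref{main}, every curve $\Gamma\subset X$ which is
not contracted by $f$ is $c$-good for all rational $c>1$.
\end{lem}
\begin{proof}
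Choose $i$ such that $f_i(\Gamma)$ is a curve. For all but countably many
$y\in\Gamma$, the point $f_i(y)$ is as in Lemma \ref{EL}. Let $\mu$ be the
blow up of $Y_i$ at this point and $E$ the exceptional divisor. (If $Y_i$ is a
curve, then $\mu$ is the identity and $E=f_i(y)$.) The divisor $\mu^*A_i-E$ is
nef, and $\mu^*A_i-\varepsilon E$ is ample for small $\varepsilon>0$. So
$c'\mu^*A_i-E$ is ample for any rational $c'$ with $1<c'<c$.

A general member of a large multiple of this divisor yields an effective
$\bQ$-Cartier divisor $G'\sim_\bQ c'A_i$ which has multiplicity $\ge 1$ at
$f_i(y)$ and does not contain $f_i(\Gamma)$. Moreover
$$cL-c'f_i^*A_i=(c-c')L+c'(L-f_i^*A_i)$$
is ample, so it is $\bQ$-linearly equivalent to an effective $G''$ not
containing $\Gamma$. Now take $G:=f_i^*G'+G''$.
\end{proof}

\section{\bf The case of a finite morphism}
The following proposition is the main step in all three cases. Counting the
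conditions imposed by a base curve is a familiar way to study very general
points (see \cite{EKL}, \cite{Na}). Here $x$ is arbitrary, and we have no
useful lower bound for the number of conditions imposed by a multiple point.
We compare this number with itself at two different scales.

\begin{prop}\label{key}
Let $\Gamma$ be a $c$-good curve through $x$. Then there is an effective
$\bQ$-divisor $D\sim_\bQ TL$ with
$$\mult_xD\ge\sigma\quad\text{and}\quad\mult_\Gamma D<1.$$
\end{prop}
\begin{proof}
For $y\in X$ and a positive integer $k$ such that $kt$ is an integer, denote
by $\rho_y(k)$ the rank of
$$H^0(X,ktL)\longrightarrow\OO_X(ktL)\otimes\OO_X/\mm_y^k.$$
This is the rank at $y$ of a map from a trivial bundle to the bundle of
$(k-1)$-jets of $ktL$, so it is lower semicontinuous in $y$. Since
$x\in\Gamma$, all but countably many points $y\in\Gamma$ satisfy
$$\rho_y(k)\ge\rho_x(k)\quad\text{for all }k.\eqno(2)$$

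As $\Gamma$ is $c$-good, we may choose successively points
$y_0,\dots,y_N\in\Gamma$ satisfying (2) and effective $\bQ$-divisors
$G_0,\dots,G_{N-1}\sim_\bQ cL$, none containing $\Gamma$, such that
$$\mult_{y_i}G_i\ge 1\quad\text{and}\quad
y_j\notin\Supp G_i\ \text{ for }j>i.$$
Choose also an effective $G\sim_\bQ cL$ which misses all the $y_j$. Fix a
positive integer $k_0$ such that $k_0t$ and $k_0c$ are integers, $|k_0tL|$ is
free, and $k_0G$ and all the $k_0G_i$ belong to $|k_0cL|$.

\begin{claim}\label{rank}
For every positive multiple $k$ of $k_0$, the map
$$\alpha_k:H^0(X,kTL)\longrightarrow
\bigoplus_{j=0}^N\OO_X(kTL)\otimes\OO_X/\mm_{y_j}^k$$
has rank at least $(N+1)\rho_x(k)$.
\end{claim}
\begin{proof}
For $0\le j\le N+1$, let $V_j\subseteq H^0(X,kTL)$ be the space of sections
vanishing to order $\ge k$ at all $y_i$ with $i<j$. Then $V_0$ is the whole
space and $V_{N+1}=\ker\alpha_k$. For $j\le N$, let $g_j\in H^0(X,kcNL)$ be a
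section with divisor
$$k\big(G_0+\dots+G_{j-1}+(N-j)G\big).$$
Since $T=t+cN$, we have $g_j\cdot H^0(X,ktL)\subseteq V_j$. As $g_j$ does not
vanish at $y_j$, it follows that $\dim V_j/V_{j+1}\ge\rho_{y_j}(k)$. Now sum
over $j$ and use (2).
\end{proof}

Suppose that the proposition is false. Then every section of $kTL$ vanishing
to order $\ge\sigma k$ at $x$ vanishes to order $\ge k$ along $\Gamma$, and
hence lies in $\ker\alpha_k$. Because $kT=(\sigma k)t$, these sections form a
subspace of codimension $\rho_x(\sigma k)$. So Claim \ref{rank} gives
$$\rho_x(\sigma k)\ge(\sigma^n+1)\rho_x(k)$$
for all positive multiples $k$ of $k_0$. On the other hand,
$\rho_x(k_0)\ge 1$ and $\rho_x(k)\le\dim\OO_X/\mm_x^k\le k^n$. Iterating, we
get
$$(\sigma^n+1)^a\le\rho_x(\sigma^ak_0)\le\sigma^{na}k_0^n$$
for every $a\ge 1$. This fails for large $a$.
\end{proof}

\begin{lem}\label{one}
Let $F\subseteq X$ be a closed subset containing $x$. Assume that every curve
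through $x$ which is not contained in $F$ is $c$-good. Then there is an
effective $\bQ$-divisor $D\sim_\bQ TL$ such that
$\JJ(D)\subseteq\mm_x^{s+1}$ and every irreducible component of $W(D)$ through
$x$ is contained in $F$.
\end{lem}
\begin{proof}
Let $\mathcal D$ be the set of effective $\bQ$-divisors $D\sim_\bQ TL$ with
$\mult_xD\ge\sigma$. It is non-empty by asymptotic Riemann--Roch, since
$(TL)^n>\sigma^n$. As $X$ is noetherian, we may choose $D\in\mathcal D$ with
$\JJ(D)$ maximal. By \ref{mult}(b), $\JJ(D)\subseteq\mm_x^{s+1}$.

Take any $D'\in\mathcal D$ and an integer $k\ge 2$ with $kD,kD'\in|kTL|$. Let
$kD''$ be a general member of the linear system spanned by $kD$ and $kD'$.
Then $D''\in\mathcal D$, and $\JJ(D'')$ contains both $\JJ(D)$ and $\JJ(D')$
by \ref{mult}(c). By maximality $\JJ(D'')=\JJ(D)$. Hence
$W(D)\subseteq W(D')$ for all $D'\in\mathcal D$.

Proposition \ref{key} and \ref{mult}(a) now show that $W(D)$ contains no
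$c$-good curve through $x$. Suppose that an irreducible component of $W(D)$
through $x$ has a point outside $F$. Joining this point to $x$ by a curve in
that component, we get a $c$-good curve through $x$ in $W(D)$, a
contradiction.
\end{proof}

\begin{thm}\label{finite}
Assume that every curve through $x$ is $c$-good. Then $K_X+mL$ generates
$s$-jets at $x$ for all $m>cT_0$.
\end{thm}
\begin{proof}
Apply Lemma \ref{one} with $F=\{x\}$. Then $x$ is an isolated point of $W(D)$.
Since $mL-D$ is ample, Nadel vanishing \cite[9.4.8]{La} gives
$H^1(X,\OO_X(K_X+mL)\otimes\JJ(D))=0$. So $H^0(X,K_X+mL)$ maps onto the
sections over the subscheme defined by $\JJ(D)$, and hence onto those over its
connected component supported at $x$. As $\JJ(D)\subseteq\mm_x^{s+1}$, the map
(1) is surjective.
\end{proof}

\section{\bf Jets via subvarieties of a fiber}
We now allow $W(D)$ to have positive dimension at $x$. We filter
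$\OO_X/\JJ(D)$ by the usual tie-breaking (see \cite{KMM}). Each graded piece
is then treated by Castelnuovo--Mumford regularity, in the way Koll\'ar
\cite{Ko} and Popa--Schnell \cite{PS} treat direct images.

\begin{thm}\label{general}
Let $F\subseteq X$ be a reduced closed subscheme of dimension $d$ containing
$x$. Assume that
\begin{itemize}
\item[(a)] every curve through $x$ which is not contained in $F$ is $c$-good;
\item[(b)] there are an ample and base point free line bundle $H$ on $F$ and a
rational number $b\ge 0$ such that $bL_{|F}-H$ is nef.
\end{itemize}
Then $K_X+mL$ generates $s$-jets at $x$ for all $m>cT_0+(d+s)b$.
\end{thm}
\begin{proof}
Take $D$ as in Lemma \ref{one}.

\par\medskip
{\bf Step 1.} The filtration.

Let $\pi:X'\longrightarrow X$ be a log resolution of $D$ obtained by blowing
up smooth centers. Denote by $E_i$ the prime divisors which are exceptional or
lie in $\pi^*D$. There is an effective exceptional $\bQ$-divisor $P$ such that
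$\pi^*L-P$ is ample. Set
$$\Delta:=\pi^*D+\varepsilon P+\sum\delta_iE_i=\sum a_iE_i,$$
where $\varepsilon$ is a small positive rational number and the $\delta_i$ are
much smaller, general, positive rational numbers. We may assume that:
\begin{itemize}
\item $m\ge T+\varepsilon+(d+s)b$ and
$\rounddown{\Delta}=\rounddown{\pi^*D}$;
\item $(T+\varepsilon)\pi^*L-\Delta$ is ample;
\item the numbers $l/a_i$, for all $i$ and all integers $1\le l\le a_i$, are
pairwise distinct.
\end{itemize}
Arrange the latter numbers as $0<\theta_1<\dots<\theta_q\le 1$. Since $\pi^*L$
is nef,
$$u\pi^*L-\theta_j\Delta\ \text{ is ample for all rational }
u\ge T+\varepsilon\text{ and }1\le j\le q.\eqno(3)$$

Put $\Delta_0:=0$ and $\Delta_j:=\rounddown{\theta_j\Delta}$. Then
$S_j:=\Delta_j-\Delta_{j-1}$ is one of the $E_i$, and its coefficient in
$\theta_j\Delta$ is an integer. Set
$$M_j:=K_{X'}+m\pi^*L-\Delta_j,\qquad
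\JJ_j:=\pi_*\OO_{X'}(K_{X'/X}-\Delta_j).$$
We have $\pi_*\OO_{X'}(M_j)=\JJ_j\otimes\OO_X(K_X+mL)$ and
$$\OO_X=\JJ_0\supseteq\JJ_1\supseteq\dots\supseteq\JJ_q=\JJ(D).$$
For $j\ge 1$, we may write
$$M_j=K_{X'}+\{\theta_j\Delta\}+(m\pi^*L-\theta_j\Delta),\eqno(4)$$
where braces denote the fractional part. So $H^1(X',M_j)=0$ and
$R^1\pi_*\OO_{X'}(M_j)=0$ by (3) and \ref{KV}. From the exact sequence
$$0\longrightarrow\OO_{X'}(M_j)\longrightarrow\OO_{X'}(M_{j-1})
\longrightarrow\OO_{S_j}(M_{j-1})\longrightarrow 0$$
we obtain
$$\FF_j:=\pi_*\OO_{S_j}(M_{j-1})\cong
(\JJ_{j-1}/\JJ_j)\otimes\OO_X(K_X+mL)$$
together with a surjection
$$H^0(X,\JJ_{j-1}\otimes\OO_X(K_X+mL))\longrightarrow H^0(X,\FF_j).
\eqno(5)$$

\par\medskip
{\bf Step 2.} The graded pieces.

\begin{claim}\label{piece}
For $1\le j\le q$, the map
$H^0(X,\FF_j)\longrightarrow\FF_j/\mm_x^{s+1}\FF_j$ is surjective.
\end{claim}
\begin{proof}
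We may assume that the stalk of $\FF_j$ at $x$ is not zero. Write $S:=S_j$ and
$Z:=\pi(S)$. Then $\FF_j$ is a non-zero torsion free sheaf on the variety $Z$,
so its support is all of $Z$. It is also a subquotient of
$(\OO_X/\JJ(D))\otimes\OO_X(K_X+mL)$. Thus $x\in Z\subseteq W(D)$, and
$Z\subseteq F$ by the choice of $D$.

Let $g:F\longrightarrow\bP$ be the finite morphism to a projective space given
by $|H|$. Set $h:=g\circ\pi_{|S}$ and $\GG:=g_*\FF_j=h_*\OO_S(M_{j-1})$. For
an integer $0\le l\le d+s$, adjunction and (4) give
$${M_{j-1}}_{|S}-l(\pi_{|S})^*H\equiv K_S+\{\theta_j\Delta\}_{|S}+Q_l,$$
where
$$Q_l:=\big((m-lb)\pi^*L-\theta_j\Delta\big)_{|S}
+l(\pi_{|S})^*(bL_{|F}-H).$$
By (3) and assumption (b), $Q_l$ is ample. The divisor $\{\theta_j\Delta\}$
does not contain $S$, and its restriction to $S$ has simple normal crossing
support and coefficients less than $1$. So \ref{KV} and the Leray spectral
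sequence give
$$H^p(\bP,\GG(-l))=0\quad\text{for }p>0\text{ and }0\le l\le d+s.$$
As $\dim\Supp\GG\le d$, the sheaf $\GG(-s)$ is $0$-regular. By Mumford's
theorem \cite[1.8.3]{La} it is globally generated.

Therefore $\GG$ is a quotient of a direct sum of copies of $\OO_\bP(s)$. Since
$\OO_\bP(s)$ generates $s$-jets, $H^0(X,\FF_j)=H^0(\bP,\GG)$ maps onto
$$\GG/\mm_{g(x)}^{s+1}\GG=H^0\big(F,\FF_j/\mm_{g(x)}^{s+1}\FF_j\big).$$
The sheaf on the right has finite support, and it has
$\FF_j/\mm_x^{s+1}\FF_j$ as a quotient. The claim follows.
\end{proof}

{\bf Step 3.} Lifting a jet.

Trivialize $\OO_X(K_X+mL)$ near $x$, and let $V\subseteq\OO_{X,x}$ be the
space of germs of its global sections. By (5) and Claim \ref{piece},
$$(\JJ_{j-1})_x\subseteq V+(\JJ_j)_x+\mm_x^{s+1}
\quad\text{for }1\le j\le q.$$
Since $\JJ_0=\OO_X$ and $\JJ_q\subseteq\mm_x^{s+1}$, we conclude that
$\OO_{X,x}=V+\mm_x^{s+1}$. This is the surjectivity of (1).
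\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the reduced fiber of $f$ through $x$. A curve through $x$ which is
not contained in $F$ is not contracted by $f$. By Lemma \ref{horizontal} it is
$c$-good for every rational $c>1$. The inequality imposed on $m$ is strict, so
we may choose $c>1$ such that it still holds with $cT_0$ in place of $T_0$.

\par\medskip
{\bf Case (i).} No curve is contained in $F$, and Theorem \ref{finite}
applies.

\par\medskip
{\bf Case (ii).} Apply Theorem \ref{general} with $H:=\tau L_{|F}$ and
$b:=\tau$, noting that $d\le n$.

\par\medskip
{\bf Case (iii).} The divisor $K_X+2nL$ is base point free by
\cite[Corollary 1.2]{Han}. It is ample, because $K_X+(n+1)L$ is nef by Mori's
cone theorem and $2n\ge n+2$. Set $H:=(K_X+2nL)_{|F}$ and $b:=\tau+2n$. Then
$bL_{|F}-H=(\tau L-K_X)_{|F}$ is nef, and Theorem \ref{general} applies.

\par\medskip
So $K_X+mL$ generates $s$-jets at every point. It is very ample by
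\ref{reduction}.
\end{proof}

\begin{rem}
The surfaces $Y_i$ enter only through Lemma \ref{horizontal}. Theorems
\ref{finite} and \ref{general} hold on every polarized manifold. Also, the
result of \cite{Han} only affects the constant in Case (iii). With the
freeness theorem of \cite{AS} instead, $2n$ is replaced by $(n^2+n+2)/2$.
\end{rem}

Corollary \ref{cor} is Theorem \ref{main}(iii) for the ample divisor
$L+f^*A$, with $r=1$, $s=1$ and $\tau=0$.

\end{document}
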